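\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sph}[1]{\mathrm{S}^{#1}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\defd}{\mathrel{:\equiv}}

\title{The hypercubical manifold in homotopy type theory,\\ by cancellation of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In homotopy type theory, a space glued from cells can be described as a
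  higher inductive type. Mimram and Oleon have shown that the type~$K$
  describing Poincaré's \emph{hypercubical manifold} is the homotopy quotient of
  the 3-sphere by an action of the quaternion group~$Q$: the fiber of a
  canonical map $K\to\B Q$ is~$\Sph3$. Their proof presents this fiber by
  80~cells and identifies it with the boundary of a 4-dimensional cube, the
  equivalence being constructed in Agda. We give a short proof which needs no
  such identification and can be checked by hand. After a reduction in the base,
  the fiber is the Cayley graph of~$Q$ together with one square for each edge
  and one cube for each vertex. A spanning tree of this graph then cancels all
  the cells in pairs, except for one point and one cube.
\end{abstract}

\section{Introduction}
When Poincaré introduced the fundamental group, he tested it on spaces obtained
from a polyhedron by gluing its faces in pairs~\cite{poincare}. Such a
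description is compact, and a presentation of the group can be read from it. It
says much less about the universal cover, which is assembled from many copies of
the polyhedron and is usually recognized by geometric means.

\paragraph{The hypercubical manifold.}
One of these spaces is the \emph{hypercubical manifold}~$K$, where the
polyhedron is a cube and each face is glued to the opposite one with a quarter
turn. Here the geometry comes from the quaternions. The quaternion group~$Q$
acts freely on the boundary of the cube $[-1,1]^4$, which is a 3-sphere, and
permutes its eight facets transitively. The quotient is~$K$.

\paragraph{The fundamental fiber sequence in homotopy type theory.}
In homotopy type theory~\cite{hottbook}, the gluing defines~$K$ as a higher
inductive type (HIT), but point-set constructions are not available. Mimram and
Oleon~\cite{mo} have nevertheless recovered the description as a quotient, in
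the form of a fiber sequence
\[
  \begin{tikzcd}
    \Sph3\ar[r]&K\ar[r,"\phi"]&\B Q
  \end{tikzcd}
\]
where $\B Q$ is the delooping of~$Q$. They compute the fiber of~$\phi$ one
skeleton at a time with the flattening lemma, and obtain a HIT with 16~vertices,
32~edges, 24~squares and 8~cubes. They observe that these cells form the
boundary of a 4-cube, and support this with an equivalence constructed in Agda.
The theorem then follows from the fact that this boundary is a 3-sphere. The
example is taken up again in their study of covering types~\cite{covering}, and
we know of no other proof within the theory.

\paragraph{A proof by cancellation.}
We prove the same theorem, for the same type and the same map, without comparing
the fiber with any cellular model of the sphere. The flattening lemma remains
our starting point. Before using it, we note that the 1-skeleton of~$K$ together
with one of the three squares is a wedge of two circles, over which the fiber is
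the Cayley graph of~$Q$. The rest of the fiber then has a uniform description:
there is one square for each edge of this graph and one cube for each vertex,
and a square is a face of a cube when the edge contains the vertex. We can
therefore use one spanning tree three times. Its edges cancel the vertices, the
other edges cancel their own squares, and the squares of the tree cancel the
cubes. A point and a cube are left, and they form~$\Sph3$.

In this way, the 4-cube, the equivalence with it and the proof that its boundary
is a sphere are all avoided. The cells of the fiber are found by following four
paths of length at most four in~$Q$. Coherence questions are confined to two
short general lemmas on pushouts.

The tools are classical. Cancelling cells in pairs is Whitehead's method of
elementary expansions~\cite{whitehead}, and our pairing is a matching in the
sense of discrete Morse theory~\cite{forman}. In low dimensions such moves are
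Tietze transformations, which Champin, Mimram and Oleon have studied in homotopy
type theory; the description of Cayley graphs as fibers is also
theirs~\cite{delooping}. In topology, a decomposition of~$\Sph3$ with one, two,
two and one orbits of cells is well known: it underlies the periodic resolution
of~$Q$~\cite[Chapter~XII, \S7]{ce}, see~\cite[Section~5.1]{bvz}.

\paragraph{Plan of the paper.}
Section~\ref{sec:comb} fixes the combinatorial data, and Section~\ref{sec:hott}
contains the general lemmas on cells. In Section~\ref{sec:main}, we define~$K$
and~$\phi$, describe the fiber and prove the theorem. We conclude in
Section~\ref{sec:conclusion}.

\section{Combinatorial definition of the hypercubical manifold}
\label{sec:comb}

\subsection{The quaternion group}
The group $Q=\{\pm1,\pm i,\pm j,\pm k\}$ has its product determined by
$i^2=j^2=k^2=ijk=-1$. Its \emph{Cayley graph}~$\Gamma$ has the elements of~$Q$
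as vertices, and edges $q\to qi$ and $q\to qj$ for every~$q$. The neighbors
$\pm qi,\pm qj$ of~$q$ make up the coset of $\langle k\rangle=\{\pm1,\pm k\}$
which does not contain~$q$. Hence $\Gamma$ is the complete bipartite graph on
the two cosets. We denote an edge by the unordered pair of its endpoints, and a
cycle by the list of its vertices.

\subsection{The labeled cube}
The gluing is specified by the following labeling of the edges of a
cube~\cite[Section~2.2]{mo}, in which we have numbered the vertices:
\begin{equation}
  \label{eq:cube}
  \begin{tikzcd}
    &a_0\ar[dl,"w"']\ar[dd,dotted,"x",near start]\ar[rr,"y"]&&b_1\\
    b_2&&a_3\ar[ll,"z",near start]\ar[dd,"w",near start]\ar[ur,"x"]\\
    &b_3&&a_2\ar[ll,dotted,"w",near end]\ar[dl,"y"]\ar[uu,"z"']\\
    a_1\ar[uu,"y"]\ar[ur,dotted,"z"]\ar[rr,"x"']&&b_0
  \end{tikzcd}
\end{equation}
Each face has exactly one edge labeled~$y$. We read the boundary of the face
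starting with this edge, whose source we call the \emph{base corner}. With a bar
for an edge traversed backward, opposite faces spell the same word:
\begin{equation}
  \label{eq:faces}
  \begin{array}{l@{\qquad}ll@{\qquad}ll}
    \alpha:\ y\,\bar z\,w\,\bar x
      &\text{back}&(a_0,b_1,a_2,b_3)&\text{front}&(a_1,b_2,a_3,b_0)\\
    \beta:\ y\,\bar w\,x\,\bar z
      &\text{left}&(a_1,b_2,a_0,b_3)&\text{right}&(a_2,b_0,a_3,b_1)\\
    \gamma:\ y\,\bar x\,z\,\bar w
      &\text{top}&(a_0,b_1,a_3,b_2)&\text{bottom}&(a_2,b_0,a_1,b_3)
  \end{array}
\end{equation}
Identifying them leaves two vertices $a,b$, four edges $x,y,z,w$, three squares
$\alpha,\beta,\gamma$ and one cube.

\section{Homotopy type theory}
\label{sec:hott}

\subsection{Elementary constructions}
We work in the theory of~\cite{hottbook}, with universe~$\U$. We write
$p\cdot q$ or $pq$ for the concatenation of paths, $\bar p$ for the inverse, and
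$p_*$ for transport. A path in a $\Sigma$-type is written as a pair of paths. A
graph is identified with the HIT generated by its vertices and edges. The
spheres are the iterated suspensions of $\Sph0\defd2$. We use two formal
properties of pushouts. First, the pushout of an equivalence is an equivalence.
Second, when two squares are pasted and the first is a pushout, the second is a
pushout if and only if the rectangle is.

The \emph{delooping} $\B G$ of a group~$G$ is the pointed connected groupoid
whose loop group $\star=\star$ is~$G$. A coherent \emph{action} of~$G$ on a
type~$X$ is a family $\B G\to\U$ whose value at~$\star$ is equivalent to~$X$,
and its total space is the \emph{homotopy quotient}. The fibers
$\Sigma(v:A).(t=f(v))$ of a map $f:A\to\B G$, for $t:\B G$, form a family with
total space~$A$~\cite[Lemma~4.8.2]{hottbook}. We write $\fib f$ for the fiber
at~$\star$. A \emph{fiber sequence} $X\to A\to\B G$, that is, an equivalence
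$X\simeq\fib f$, thus exhibits~$A$ as the homotopy quotient of~$X$ by an action
of~$G$.

\subsection{Cells and expansions}
We attach cells by hubs and spokes, as in~\cite[Section~6.7]{hottbook}
and~\cite{cellular}. Given maps $f_r:S\to A$ indexed by $r:I$, we write
$A\cup I$ for the pushout of $I\leftarrow I\times S\to A$. It is generated
by~$A$, by the points $r:I$, and by paths $\sigma_r(t):r=f_r(t)$ for $t:S$. We
call~$r$ a \emph{cell} of \emph{shape}~$S$, attached along~$f_r$. Four shapes
will occur:
\begin{itemize}[label={---},itemsep=0pt]
\item the empty type, for a \emph{vertex};
\item the type $2$, for an \emph{edge}, which amounts to a path constructor;
\item the cyclic graph $\square$ with four edges and a base corner, for a
  \emph{square};
\item the hollow cube $C$, obtained by attaching the six faces~\eqref{eq:faces}
  to the graph~\eqref{eq:cube}, for a \emph{cube}.
\end{itemize}
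The type $A\cup I$ does not change when an attaching map is deformed by a
homotopy or reparametrized by an automorphism of~$S$. By the universal property
of pushouts, finitely many cells can be attached one at a time, in any order
such that each attaching map factors through the part already built. Attaching
one cell of shape~$S$ to a contractible type gives the suspension of~$S$.

Let $B\cup J$ have cells of the same shape~$S$, with attaching maps~$g_r$.
Suppose given maps $\theta:B\to A$ and $\mu:J\to I$, and paths
$h_r(t):f_{\mu(r)}(t)=\theta(g_r(t))$ for $r:J$ and $t:S$. They induce a map
\[
  B\cup J\to A\cup I
\]
which is $\theta$ on~$B$ and $\mu$ on~$J$, and sends $\sigma_r(t)$ to
$\sigma_{\mu(r)}(t)\cdot h_r(t)$. A map homotopic to one of this form is called
\emph{cellular}. No condition is imposed on~$\theta$.

\begin{lemma}
  \label{lem:expansion}
  Let $D$ be contractible, and let a cell~$c$ be attached to $A\cup\{r\}$ along
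  a cellular map $D\cup\{r'\}\to A\cup\{r\}$. Then the inclusion
  $A\to A\cup\{r\}\cup\{c\}$ is an equivalence.
\end{lemma}
\begin{proof}
  With $S$ the shape of $r$ and~$r'$, consider the diagram
  \[
    \begin{tikzcd}
      S\ar[r]\ar[d]&D\ar[r,"\theta"]\ar[d]&A\ar[d]\\
      1\ar[r]&D\cup\{r'\}\ar[r]\ar[d]&A\cup\{r\}\ar[d]\\
      &1\ar[r]&A\cup\{r\}\cup\{c\}
    \end{tikzcd}
  \]
  The upper left square is a pushout. So is the upper rectangle, which is the
  square defining $A\cup\{r\}$ deformed by the homotopy~$h_{r'}$. The upper
  right square is therefore a pushout. Pasting it with the lower square shows
  that the inclusion is a pushout of the equivalence $D\to1$.
\end{proof}

We call such a pair $(r,c)$ an \emph{expansion}. When $c$ is an edge with
exactly one new endpoint~$r$, the type~$D$ is a point. When $c$ is a square with
exactly one side on the new edge~$r$, the type~$D$ is a line of three edges,
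which is contractible by three expansions of the first kind. In particular,
$\square$ is the suspension of~$2$, that is,~$\Sph1$. The next lemma provides
the same move for a cube with exactly one new face.

\begin{lemma}
  \label{lem:box}
  The type obtained by omitting any one face of~$C$ is contractible, and
  $C\simeq\Sph2$.
\end{lemma}
\begin{proof}
  By symmetry, we may omit the top face. Start from a bottom vertex, and add the
  seven other vertices with three bottom edges and the four vertical edges. Add
  the last bottom edge with the bottom face, and then each top edge with the
  side face below it. All these steps are expansions. Attaching the top face to
  the resulting contractible type gives the suspension of~$\square$.
\end{proof}

\subsection{Fibrations}
Fix a family $P:A\cup I\to\U$, and put $\tilde A\defd\Sigma A.P$ and
$\tilde I\defd\Sigma I.P$. We call $(r,p):\tilde I$ a \emph{lift} of the
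cell~$r$, and $\sigma_r(t)_*p:P(f_r(t))$ its \emph{value} at $t:S$. Transport
being an equivalence, the lifts of~$r$ can be indexed by their values at any one
point of~$S$. We attach $(r,p)$ to~$\tilde A$ along
$t\mapsto(f_r(t),\sigma_r(t)_*p)$. The \emph{flattening
lemma}~\cite[Lemmas~6.12.2 and~8.5.3]{hottbook} states that the map
\begin{equation}
  \label{eq:flattening}
  \tilde A\cup\tilde I\to\Sigma(A\cup I).P
\end{equation}
which is the inclusion on $\tilde A$ and~$\tilde I$, and sends
$\sigma_{(r,p)}(t)$ to $(\sigma_r(t),\refl)$, is an equivalence. It is
compatible with cellular maps:

\begin{lemma}
  \label{lem:lift}
  Let $\chi:B\cup J\to A\cup I$ be induced by $(\theta,\mu,h)$, and let $\tau$
  be a section of $P\circ\chi$. Through~\eqref{eq:flattening}, the map
  $v\mapsto(\chi(v),\tau(v))$ is a cellular map
  $B\cup J\to\tilde A\cup\tilde I$, which sends each cell~$r$ to a lift
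  of~$\mu(r)$. At a point~$t$ where $h_r(t)$ is $\refl$, the value of this lift
  is $\tau(g_r(t))$.
\end{lemma}
\begin{proof}
  Applying $\tau$ to the path $\sigma_r(t)$ gives a path
  \[
    d_r(t):h_r(t)_*\,\sigma_{\mu(r)}(t)_*\,\tau(r)=\tau(g_r(t))
  \]
  The maps $v\mapsto(\theta(v),\tau(v))$ and $r\mapsto(\mu(r),\tau(r))$, with
  the paths $(h_r(t),d_r(t))$, thus induce a cellular map. Its composite
  with~\eqref{eq:flattening} agrees with $(\chi,\tau)$ on~$B$ and~$J$, and both
  send $\sigma_r(t)$ to $(\sigma_{\mu(r)}(t),\refl)\cdot(h_r(t),d_r(t))$. They
  are therefore homotopic. The last assertion is witnessed by~$d_r(t)$.
\end{proof}

\section{The hypercubical manifold in homotopy type theory}
\label{sec:main}

\subsection{Definition of the type and of the action}
Let $K_1$ be the graph with vertices $a,b$ and edges $x,y,z,w:a=b$. Let
$K_2\defd K_1\cup\{\alpha,\beta,\gamma\}$, the squares being attached along the
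words~\eqref{eq:faces}. The labeling~\eqref{eq:cube} is a morphism of graphs
to~$K_1$, which carries the boundary of each face to that of the corresponding
square, edge by edge. It thus induces a cellular map $\chi:C\to K_2$, whose
paths~$h_r(t)$ are $\refl$ at the corners.

\begin{definition}
  The \emph{hypercubical manifold} is the type $K\defd K_2\cup\{c\}$, where the
  cube~$c$ is attached along~$\chi$.
\end{definition}

\noindent
This is the HIT of~\cite{mo}, in the form of iterated pushouts used in
Sections~4.5 and~4.6 of that paper. We have only chosen the corner and the
direction from which each square is read. The following map is also the one
considered there.

\begin{definition}
  The map $\phi:K\to\B Q$ sends $a$ and $b$ to~$\star$, and the edges $x,y,z,w$
  to $i,j,-k,1$ respectively.
\end{definition}

\noindent
The words~\eqref{eq:faces} are sent to $jk(-i)$, $jik$ and $j(-i)(-k)$, which
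all equal~$1$. As $\B Q$ is a groupoid and $C\simeq\Sph2$, the map extends
uniquely over the squares and the cube.

From now on, $P(v)\defd(\star=\phi(v))$, so that $\fib\phi$ is $\Sigma K.P$.
This is a family of sets with $P(a)=P(b)=Q$, in which transport along a path
between vertices is right multiplication by its image
under~$\phi$~\cite[Theorem~2.11.3]{hottbook}.

\subsection{Cells of the fiber}
We group the square~$\beta$ with the 1-skeleton, by setting
$L\defd K_1\cup\{\beta\}$. Accordingly, we write $C=C'\cup F$, where $C'$ is the
graph~\eqref{eq:cube} with its left and right faces, and $F$ is the set of the
four other faces. Then $\chi$ is a cellular map
\[
  \chi:C'\cup F\to L\cup\{\alpha,\gamma\}
\]

\begin{lemma}
  \label{lem:wedge}
  The loops $\xi\defd x\bar w$ and $\eta\defd y\bar w$ define an equivalence
  $\Sph1\vee\Sph1\simeq L$. In~$L$, the boundary loops of $\alpha$ and~$\gamma$
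  are equal to $\eta\,\bar\xi\,\bar\eta\,\bar\xi$ and $\eta\,\bar\xi\,\eta\,\xi$
  respectively.
\end{lemma}
\begin{proof}
  The edge $z$ occurs once in the boundary of~$\beta$, so $(z,\beta)$ is an
  expansion of the graph with edges $x,y,w$. In a map out of this graph, the
  pair of the images of $b$ and~$w$ ranges over a contractible
  type~\cite[Lemma~3.11.8]{hottbook}. The remaining data are a point and two
  loops, the images of $a$, $\xi$ and~$\eta$. This proves the first claim.

  The square~$\beta$ gives $z=y\bar wx$, hence $z\bar w=\eta\xi$. We substitute
  this in the boundary loops, which are $(y\bar w)(w\bar z)(w\bar x)$ and
  $(y\bar w)(w\bar x)(z\bar w)$.
\end{proof}

\begin{proposition}
  \label{prop:fiber}
  The type $\fib\phi$ is obtained from the Cayley graph~$\Gamma$ by attaching
  \begin{enumerate}[(i),itemsep=0pt]
  \item for each edge $e=\{p,q\}$, a square $s_e$, along the cycle
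    $(p,q,pk,qk)$;
  \item for each vertex $q$, a cube $c_q$, along a cellular map
    $C'\cup F\to\Gamma\cup\{s_e\}_e$ which sends~$F$ bijectively to the four
    squares~$s_e$ with $q\in e$.
  \end{enumerate}
\end{proposition}

\noindent
Exchanging $p$ and~$q$ in~(i) gives the same cycle, read in the other direction.

\begin{proof}
  We apply the flattening lemma to $K=L\cup\{\alpha,\gamma\}\cup\{c\}$. By
  Lemma~\ref{lem:wedge}, the type $\Sigma L.P$ is the graph with a vertex
  $(a,q)$ for each $q:Q$, and edges $q\to qi$ over~$\xi$ and $q\to qj$
  over~$\eta$. We identify it with~$\Gamma$.

  Let $\alpha_q$ and $\gamma_q$ be the lifts of $\alpha$ and~$\gamma$ with
  value~$q$ at the base corner. Their attaching maps are determined by their
  boundary loops, because $\square\simeq\Sph1$. Since $P$ is a family of sets, a
  loop at $(a,q)$ is in turn determined by its projection to~$L$. We thus find
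  the boundaries by following the two words of Lemma~\ref{lem:wedge} from~$q$:
  \[
    \alpha_q:\ (q,\,qj,\,qk,\,qi)
    \qquad\qquad
    \gamma_q:\ (q,\,qj,\,qk,\,-qi)
  \]
  Put $s_{\{q,qj\}}\defd\alpha_q$ and $s_{\{q,-qi\}}\defd\gamma_q$. This is a
  bijection between the edges and the squares. As $(qj)k=qi$ and $(-qi)k=qj$,
  the two cycles are those of~(i), the second one being read backward.

  Let $c_q$ be the lift of~$c$ with value~$q$ at~$a_0$. It is attached along
  $(\chi,\tau)$, where the section~$\tau$ is given by its values.
  In~\eqref{eq:cube}, a path labeled $w\bar y$ leads from $a_0$ to~$a_1$, and a
  path labeled $x\bar w$ leads from $a_0$ to~$a_2$. Hence $\tau(a_1)=-qj$ and
  $\tau(a_2)=qi$. The back, front, top and bottom faces have base corners
  $a_0$, $a_1$, $a_0$ and~$a_2$. By Lemma~\ref{lem:lift}, the attaching map
  of~$c_q$ is cellular and sends these faces to
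  \[
    \alpha_q=s_{\{q,qj\}}
    \qquad
    \alpha_{-qj}=s_{\{-qj,q\}}
    \qquad
    \gamma_q=s_{\{q,-qi\}}
    \qquad
    \gamma_{qi}=s_{\{qi,q\}}
  \]
  These are the squares of the four edges containing~$q$.
\end{proof}

\subsection{The fundamental fiber sequence}
It remains to cancel the cells.

\begin{theorem}[{\cite[Section~4.7]{mo}}]
  \label{thm:main}
  There is a fiber sequence
  \[
    \begin{tikzcd}
      \Sph3\ar[r]&K\ar[r,"\phi"]&\B Q
    \end{tikzcd}
  \]
  The fibers of~$\phi$ thus form a coherent action of~$Q$ on~$\Sph3$, with
  homotopy quotient~$K$.
\end{theorem}
\begin{proof}
  Number the vertices of~$\Gamma$ as $u_m\defd k^{-m}$ and $v_n\defd jk^{-n}$,
  with $m,n\in\{0,1,2,3\}$ taken modulo~$4$. Write $e_{m,n}$ for the edge
  $\{u_m,v_n\}$ and $s_{m,n}$ for its square. By Proposition~\ref{prop:fiber},
  the sides of $s_{m,n}$ are
  \[
    e_{m,n}\qquad e_{m-1,n}\qquad e_{m-1,n-1}\qquad e_{m,n-1}
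  \]
  If we arrange the squares in a $4\times4$ array, then those of the cube
  $c_{u_m}$ form the row~$m$, and those of $c_{v_n}$ form the column~$n$.
  Starting from the point~$u_0$, we build $\fib\phi$ by expansions.
  \begin{enumerate}[(1)]
  \item Add the pairs $(v_n,e_{0,n})$ for all~$n$, and then the pairs
    $(u_m,e_{m,0})$ for $m\geq1$. Each edge has exactly one new endpoint. We
    obtain a spanning tree of~$\Gamma$.
  \item Add the pairs $(e_{m,n},s_{m,n})$ for $m,n\geq1$, in lexicographic
    order. The three other sides of~$s_{m,n}$ belong to the tree or come earlier
    in this order. All of~$\Gamma$ is now present.
  \item Add the pairs $(s_{m,0},c_{u_m})$ for $m\geq1$, and then the pairs
    $(s_{0,n},c_{v_n})$ for all~$n$. Each time, the square is the only one
    missing from the row or column of the cube. The cellular attaching map thus
    sends one face in~$F$ to the new square, and sends $C'$ and the three other
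    faces into the part already built. Together, $C'$ and these three faces form
    a contractible type by Lemma~\ref{lem:box}.
  \end{enumerate}
  By Lemma~\ref{lem:expansion}, the resulting type is contractible. It contains
  every cell except the cube~$c_{u_0}$. Attaching this last cell shows that
  $\fib\phi$ is the suspension of $C\simeq\Sph2$, that is,~$\Sph3$.
\end{proof}

The fundamental group of~$K$ was not needed above. As in~\cite{mo}, it is
obtained as a consequence.

\begin{corollary}
  The fundamental group of~$K$ is~$Q$, and its universal cover is~$\Sph3$.
\end{corollary}
\begin{proof}
  The sphere $\Sph3$ is simply connected~\cite[Corollary~8.2.2]{hottbook}, so
  $\pi_1(\phi)$ is an isomorphism by the long exact
  sequence~\cite[Theorem~8.4.6]{hottbook}. The fibers of $\Sph3\to K$ are the
  sets~$P(v)$, so this map is a simply connected covering.
\end{proof}

\section{Conclusion}
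\label{sec:conclusion}
We have derived the fundamental fiber sequence of the hypercubical manifold from
the flattening lemma, the pasting of pushouts and a few products of quaternions.
The equivalence $\fib\phi\to\Sph3$ has a simple description: it crushes to a
point everything but the interior of one cube. The fiber sequences
$\Sph{4n-1}\to K^n\to\B Q$ of~\cite[Section~5]{mo} are deduced from
Theorem~\ref{thm:main} by taking joins, so that they no longer depend on the
comparison with the 4-cube either.

The argument has not been formalized in a proof assistant, and it would be
natural to do so. Lemmas~\ref{lem:expansion} and~\ref{lem:lift} hold for cells
of any shape. They could thus also be tried on the Poincaré homology sphere,
which is proposed in~\cite{mo} as the next example. There, one would have to
find a suitable order on the cells of the fiber, which we leave for future work.

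\begin{thebibliography}{10}

\bibitem{bvz}
P.~V.~M. Blagojevi\'c, S.~T. Vre\'cica, and R.~T. \v{Z}ivaljevi\'c.
\newblock Computational topology of equivariant maps from spheres to complements
of arrangements, 2004.
\newblock arXiv:math/0403161.

\bibitem{cellular}
U.~Buchholtz and K.-B. Hou~(Favonia).
\newblock Cellular cohomology in homotopy type theory.
\newblock \emph{Logical Methods in Computer Science}, 16(2), 2020.

\bibitem{ce}
H.~Cartan and S.~Eilenberg.
\newblock \emph{Homological Algebra}.
\newblock Princeton University Press, 1956.

\bibitem{delooping}
C.~Champin, S.~Mimram, and É.~Oleon.
\newblock Delooping presented groups in homotopy type theory.
\newblock arXiv:2405.03264.

\bibitem{forman}
R.~Forman.
\newblock Morse theory for cell complexes.
\newblock \emph{Advances in Mathematics}, 134(1):90--145, 1998.

\bibitem{mo}
S.~Mimram and É.~Oleon.
\newblock Hypercubical manifolds in homotopy type theory, 2025.
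\newblock arXiv:2506.19402.

\bibitem{covering}
S.~Mimram and É.~Oleon.
\newblock Classifying covering types in homotopy type theory.
\newblock In \emph{Computer Science Logic (CSL 2026)}, volume 363 of
\emph{LIPIcs}, 2026.
\newblock arXiv:2512.10064.

\bibitem{poincare}
H.~Poincaré.
\newblock Analysis situs.
\newblock \emph{Journal de l'École polytechnique}, 2nd series, volume~1, 1895.

\bibitem{hottbook}
The Univalent Foundations Program.
\newblock \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
\newblock Institute for Advanced Study, 2013.

\bibitem{whitehead}
J.~H.~C. Whitehead.
\newblock Simple homotopy types.
\newblock \emph{American Journal of Mathematics}, 72(1):1--57, 1950.

\end{thebibliography}
\end{document}
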